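\documentclass[prd,aps,preprint,tightenlines,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cL}{{\cal L}}
\newcommand{\cK}{{\cal K}}

\begin{document}

\title{Complete pocket formula for two-photon DPS production of $c\bar c b\bar b$ in UPCs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the leading-order pocket formula for $c\bar c b\bar b$ production by
double-parton scattering (DPS) of two photons in ultraperipheral collisions (UPCs),
keeping photon and gluon polarisation, arbitrary correlations of two gluons in a nucleon
and arbitrary correlations of nucleon positions. Up to remainders that we bound, the
two-gluon structure enters through only two functions: the unpolarised and the linearly
polarised double-gluon distribution, both integrated over transverse distance. The second
contributes linearly to the total rate, and the quark azimuths acquire $\cos2\Delta\phi$
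and $\cos4\Delta\phi$ correlations. The leading effective cross sections reduce to two-fold
integrals at any photon energy and to explicit series for soft photons. In the latter limit,
the unknown transverse structure of the nucleon affects the PbPb rate by at most about $2\%$,
and nucleon-nucleon correlations by less than $0.03\%$.
\end{abstract}

\maketitle

\section{Introduction}
\label{Sect:intro}

Double-parton scattering (DPS) gives access to correlations between two partons in a hadron
\cite{Paver,DOS}. Its rate is usually expressed through the single-parton scattering (SPS)
cross sections by the pocket formula
\begin{equation}
\sigma^{c\bar c b\bar b}_{\rm DPS}
=\frac{\sigma^{c\bar c}_{\rm SPS}\,\sigma^{b\bar b}_{\rm SPS}}{\sigma_{\rm eff}}\,.
\end{equation}
In hadronic collisions $\sigma_{\rm eff}$ mixes the number, spin, colour and distance
correlations of both beams, so it must be modelled or fitted (see Ref.~\cite{Lovato} for a
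recent study). In particular, such data do not isolate the double-parton distribution (dPDF)
integrated over transverse distance, which is the object constrained by sum rules
\cite{GS,DPSsum,DGLPS}.

Huayra, de Oliveira and Pasechnik proposed to take two of the four partons from the photon
cloud of a nucleus. They obtained a pocket formula with a photon-energy dependent
$\sigma_{\rm eff}$ for $pA$ \cite{HOP1} and $AA$ \cite{HOP2} ultraperipheral collisions (UPCs),
and the approach was later applied to final states with leptons \cite{HOPS,Jpsi}.
The $AA$ formula of Ref.~\cite{HOP2} is evaluated numerically and rests on three
simplifications. All partons are unpolarised, the nucleons are placed independently, and two
gluons in one nucleon are drawn independently from a fixed profile.

Several related ideas are used below. The separation of nuclear DPS into one- and two-nucleon
terms goes back to Ref.~\cite{ST} and has been developed for light nuclei in
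Ref.~\cite{Fornetti}. DPS initiated by a single photon was proposed as a probe of transverse
structure in Refs.~\cite{BS,CR}. Polarised gluon dPDFs in double charm hadroproduction were
studied in Ref.~\cite{EKMP}, and linear polarisation in a single heavy-quark pair in
Refs.~\cite{Pisano,Huang}. Baur {\it et al.} \cite{Baur} pointed out that photons exchanged in
one UPC share their linear polarisation, which correlates the decays of vector mesons and giant
resonances (see also Ref.~\cite{Klein}). Finite target size and Coulomb break-up of the emitter
were included in single-photon processes in Refs.~\cite{Eskola,GLM}.

In this work we remove all three simplifications. The main result is the pocket formula
(\ref{eq:pocket})--(\ref{eq:S4}), with the bounds (\ref{eq:Cbound}) and (\ref{eq:Rbound}) on its
remainders. It holds for proton and nuclear targets at all photon energies and contains the
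formula of Ref.~\cite{HOP2} as a special case. The common photon polarisation turns out to act
as an analyser of the gluon spins, so it matters even after integration over all azimuths.
To our knowledge, neither this formula nor the bounds have been given before.

Sec.~\ref{Sect:SPS} sets up the polarised SPS cross section and a dispersive form of the photon
flux. In Sec.~\ref{Sect:DPS} we derive the pocket formula and the bounds.
Sec.~\ref{Sect:Results} evaluates them analytically, and Sec.~\ref{Sect:Conclusions} gives the
conclusions.

\section{Single-parton scattering}
\label{Sect:SPS}

Consider $\gamma g\to Q\bar Q$ with photon and gluon momentum fractions (per nucleon) $\xi$ and
$x$. The quark takes a fraction $z=1-\bar z$ of the photon momentum and has transverse momentum
$\vec p$ with azimuth $\phi$. We write
\begin{equation}
m_\perp^2=m_Q^2+\vec p^{\,2}\,,\qquad
\hat s=\xi x s_{NN}=\frac{m_\perp^2}{z\bar z}\,,\qquad
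X=1-\bar X=\frac{m_Q^2}{m_\perp^2}\,,\qquad \Phi=(\xi,x,z)\,.
\end{equation}

Transverse positions are treated as complex numbers measured from the centre of mass of the
target. The emitter, of charge $Z$, passes at $b$. At the point $u$ it creates a
Weizs\"acker--Williams flux $Z^2\alpha_{\rm em}\,n(w)/(\pi^2\xi)$, where
\begin{equation}
n(w)=\kappa^2K_1^2(\kappa|w|)\,,\qquad \kappa=\xi m_N\,,\qquad w=b-u=|w|e^{i\theta}\,.
\end{equation}
These photons are linearly polarised along $\theta$. We drop the longitudinal flux, which is
suppressed by the squared Lorentz factor. The event selection is described by a survival
probability $S(b)$ that depends only on $|b|$ and vanishes for $|b|<B$. The gluons of the target
are taken to lie at $|u|<B$.

For real polarisation vectors $\vec\epsilon$ and $\vec e$ of the photon and the gluon, the
Breit--Wheeler cross section \cite{BW} with the appropriate colour factor is
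\begin{equation}
\frac{d\hat\sigma}{dz\,d\phi}=\frac{\alpha_{\rm em}\alpha_se_Q^2}{2\hat s\,z\bar z}
\left\{1-4z\bar z\left[\vec\epsilon\cdot\vec e
-\frac{2(\vec p\cdot\vec\epsilon\,)(\vec p\cdot\vec e\,)}{m_\perp^2}\right]^2\right\}.
\label{eq:BW}
\end{equation}
If $\vec e$ has azimuth $\beta$, the square bracket equals
$X\cos(\theta-\beta)-\bar X\cos(2\phi-\theta-\beta)$. The curly bracket is therefore
\begin{equation}
W_0\left[1+a\cos2(\phi-\theta)+a\cos2(\phi-\beta)-c\cos2(\theta-\beta)
-d\cos(4\phi-2\theta-2\beta)\right],
\end{equation}
with $W_0=1-2z\bar z(X^2+\bar X^2)$ and the analysing powers
\begin{equation}
a=\frac{4z\bar zX\bar X}{W_0}\le\frac13\,,\qquad
c=\frac{2z\bar zX^2}{W_0}\le1\,,\qquad
d=\frac{2z\bar z\bar X^2}{W_0}\le1\,.
\label{eq:acd}
\end{equation}
The limits are reached at $z=1/2$, for $|\vec p\,|=m_Q$, $\vec p\to0$ and $|\vec p\,|\gg m_Q$,
respectively.

For a linearly polarised photon, the tree-level hard factor is a real symmetric matrix in the
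gluon polarisation, so Eq.~(\ref{eq:BW}) determines it completely. Let $\sigma_{x,y,z}$ be Pauli
matrices in the basis of linear polarisations, and let $\tau=\sigma_z+i\sigma_x$, so that
$\vec e^{\,T}\tau\,\vec e=e^{2i\beta}$. Divided by its unpolarised value, the hard factor is
\begin{equation}
\hat W=1+a\cos2(\phi-\theta)+\tfrac12\left(v\tau+v^*\tau^\dagger\right),\qquad
v=a\,e^{-2i\phi}-c\,e^{-2i\theta}-d\,e^{2i\theta-4i\phi}\,.
\label{eq:What}
\end{equation}

Next we average the flux over the target. Define $n_m(w)=n(w)e^{im\theta}$ for $m=0,\pm2$, and
$\psi_m(w)=K_m(\mu|w|)e^{im\theta}$. The identity \cite{DLMF}
\begin{equation}
K_1^2(y)=2\int_0^\infty\! dt\,K_0(2y\cosh t)\cosh2t=2\int_0^\infty\! dt\,K_2(2y\cosh t)
\end{equation}
gives, with $\mu=2\kappa\cosh t$,
\begin{equation}
n_m(w)=\int_{2\kappa}^\infty d\nu_m(\mu)\,\psi_m(w)\,,\qquad
d\nu_0=\frac{(\mu^2-2\kappa^2)\,d\mu}{\sqrt{\mu^2-4\kappa^2}}\,,\qquad
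d\nu_{\pm2}=\frac{2\kappa^2\,d\mu}{\sqrt{\mu^2-4\kappa^2}}\,.
\label{eq:disp}
\end{equation}
Both measures are positive. Since $\partial_w\psi_m=-\frac\mu2\psi_{m-1}$ and
$\partial_{w^*}\psi_m=-\frac\mu2\psi_{m+1}$, Taylor's theorem gives Graf's addition formula in the
form
\begin{equation}
\psi_m(b-u)=\sum_{p,q\ge0}\Big(\frac\mu2\Big)^{p+q}\frac{u^p\,u^{*q}}{p!\,q!}\,
\psi_{m-p+q}(b)\,,\qquad |u|<|b|\,.
\label{eq:graf}
\end{equation}
The sum of the moduli is $K_m(\mu(|b|-|u|))$, so the series may be integrated term by term.

Let $s$ be the position of a nucleon, with an isotropic distribution. Averaging over $u=s$ keeps
only the terms with $p=q$. For $b=|b|e^{i\phi_b}$ we obtain
\begin{equation}
\av{n_m(b-s)}=e^{im\phi_b}\,T_m(b)\,,\qquad
T_m(b)=\int d\nu_m(\mu)\,F(\mu)\,K_m(\mu|b|)\,,
\label{eq:T}
\end{equation}
where $F(\mu)=\av{I_0(\mu|s|)}\ge1$ is the nuclear form factor continued to timelike momentum.
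It follows that $n(b)\le T_2\le T_0$, the second inequality because $|n_2|=n_0$. With $g(x)$ the
gluon density per bound nucleon, we define the SPS cross section by
\begin{equation}
\frac{d\sigma^{\rm SPS}}{d\Phi}=\frac{Z^2\alpha_{\rm em}}{\pi^2\xi}\,\bar n\,A\,g(x)\,
\frac{d\hat\sigma_{\rm unp}}{dz}\,,\qquad \bar n=\int d^2b\,S(b)\,T_0(b)\,.
\label{eq:SPS}
\end{equation}

\section{Double-parton scattering}
\label{Sect:DPS}

The index $i=1,2$ labels the $c\bar c$ and $b\bar b$ subprocesses. We start from leading-order DPS
factorisation \cite{Paver,DOS}, treating the emitter as a classical source \cite{Baur}:
\begin{align}
\frac{d\sigma^{\rm DPS}}{d\Phi_1d\phi_1\,d\Phi_2d\phi_2}
&=\prod_{i=1}^2\left[\frac{Z^2\alpha_{\rm em}}{2\pi^3\xi_i}\,
\frac{d\hat\sigma_{{\rm unp},i}}{dz_i}\right]
\int d^2b\,S(b)\int d^2u_1\,d^2u_2 \nonumber\\
&\quad\times n^{(1)}(b-u_1)\,n^{(2)}(b-u_2)\,
{\rm Tr}\big[{\cal G}(x_1,x_2;u_1,u_2)\,\hat W_1\otimes\hat W_2\big]\,.
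\label{eq:master}
\end{align}
Here ${\cal G}$ is the two-gluon density of the target, a positive matrix in polarisation space.
Photons carry no colour, so each hard factor is a unit matrix in the gluon colour, and only the
colour-summed density occurs.

The target consists of $A$ nucleons at positions $s_k$, with $\sum_ks_k=0$. Their joint
distribution is symmetric and invariant under rotations and reflections, and is otherwise
arbitrary. As in Ref.~\cite{HOP2}, protons and neutrons are not distinguished, and the gluon
content of a nucleon is independent of the positions and of the other nucleons. The two-gluon
density inside a nucleon is any positive matrix that is invariant under rotations about the beam
and reflections.

A gluon of nucleon $k$ sits at $u=s_k+r$. We first set $r=0$ in the photon field. The resulting
error is bounded in Sec.~\ref{Sect:size}. Since Eq.~(\ref{eq:master}) is invariant under a common
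rotation and under reflection, it depends on the azimuths only through $\cos2\Delta\phi$ and
$\cos4\Delta\phi$, where $\Delta\phi=\phi_1-\phi_2$.

\subsection{Scattering off different nucleons}

The one-gluon density integrated over $r$ is rotation and reflection invariant, and hence
unpolarised. Put $\chi_i=n^{(i)}[1+a_i\cos2(\phi_i-\theta)]$ and $g_i=g(x_i)$. The integral over
$u_{1,2}$ in Eq.~(\ref{eq:master}) then gives $g_1g_2$ times
\begin{equation}
\sum_{k\ne l}\av{\chi_1(b-s_k)\chi_2(b-s_l)}
=A^2\av{\chi_1}\av{\chi_2}-A\av{\chi_1\chi_2}
+{\rm Cov}\Big(\sum_k\chi_1,\sum_l\chi_2\Big)\,.
\end{equation}
By Eq.~(\ref{eq:T}), $\av{\chi_i}=T^{(i)}_0+a_iT^{(i)}_2\cos2(\phi_i-\phi_b)$. Integration over $b$
removes all terms with unbalanced angular momentum, and the two-nucleon contribution becomes
\begin{equation}
A^2g_1g_2\left[\cL_0-\frac{\cL_{\rm II}}A+C_0
+\frac{a_1a_2}2\Big(\cL_2-\frac{\cL_{\rm II}}A+C_2\Big)\cos2\Delta\phi\right].
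\label{eq:caseI}
\end{equation}
We have introduced the luminosities
\begin{equation}
\cL_m=\int d^2b\,S\,T^{(1)}_mT^{(2)}_m\,,\qquad
\cL_{\rm II}=\int d^2b\,S\,\av{n^{(1)}(b-s)\,n^{(2)}(b-s)}\,,
\label{eq:lumi}
\end{equation}
which depend only on the one-nucleon density, and the covariances
\begin{equation}
C_m=\frac1{A^2}\int d^2b\,S\;{\rm Re}\,{\rm Cov}\big(\Psi^{(1)}_m,\Psi^{(2)*}_m\big)\,,\qquad
\Psi^{(i)}_m=\sum_kn^{(i)}_m(b-s_k)\,.
\end{equation}

\subsection{Scattering off a single nucleon}

Here the two-gluon density of one nucleon is integrated over both $r_1$ and $r_2$. Rotations and
reflections allow only the form
\begin{equation}
\int d^2r_1d^2r_2\,{\cal G}_N=\tfrac14\left[D+\delta D\,
(\sigma_z\otimes\sigma_z+\sigma_x\otimes\sigma_x)+\Delta D\,\sigma_y\otimes\sigma_y\right].
\label{eq:rho}
\end{equation}
The functions $D$, $\delta D$ and $\Delta D$ of $x_{1,2}$ are the unpolarised, linearly polarised
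and helicity dPDFs, integrated over the distance between the gluons. The eigenvalues of
Eq.~(\ref{eq:rho}) are $(D-\Delta D\pm2\delta D)/4$ and $(D+\Delta D)/4$. Positivity therefore
requires $|\delta D|\le D$ (cf.~Ref.~\cite{DK}).

The integral diverges logarithmically at short distance because of $g\to gg$ splitting. It is
understood with the usual cut-off, whose dependence is compensated at higher order \cite{DGS}.
Up to ${\cal O}(\alpha_s)$ terms, $D$ is then the distribution that enters the dPDF sum rules
\cite{DGLPS}. The splitting also shows that $\delta D$ cannot vanish at all scales. For linear
polarisations $\beta_{1,2}$ and $\zeta=1-\bar\zeta=x_1/(x_1+x_2)$, the squared three-gluon vertex,
averaged over the parent polarisation and the direction of $r_1-r_2$, is proportional to
$\zeta^{-2}+\bar\zeta^{-2}+1+\cos2(\beta_1-\beta_2)$ (cf.~Ref.~\cite{DOS}). It feeds $\delta D$ and
$D$ in the ratio $(\zeta\bar\zeta)^2/(1-\zeta\bar\zeta)^2$.

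The trace of Eq.~(\ref{eq:rho}) with $\tau\otimes\tau^\dagger$ is $2\delta D$. The traces with
$\tau\otimes\tau$ and with a single $\tau$ vanish. Both photons have the same $\theta$, so
Eq.~(\ref{eq:What}) gives
\begin{equation}
D\,[1+a_1\cos2(\phi_1-\theta)][1+a_2\cos2(\phi_2-\theta)]+\delta D\,{\rm Re}(v_1v_2^*)\,.
\end{equation}
After the integration over $b$, the angle $\theta$ is uniformly distributed. The three terms of
$v$ carry different harmonics of $\theta$ and do not mix. The one-nucleon contribution is thus
\begin{equation}
A\cL_{\rm II}\left[D\Big(1+\frac{a_1a_2}2\cos2\Delta\phi\Big)
+\delta D\,\big(c_1c_2+a_1a_2\cos2\Delta\phi+d_1d_2\cos4\Delta\phi\big)\right].
\label{eq:caseII}
\end{equation}

\subsection{Pocket formula}

Define the number and spin correlations
\begin{equation}
\omega=\frac{D}{g_1g_2}-1\,,\qquad \lambda=\frac{\delta D}{g_1g_2}\,,\qquad
|\lambda|\le1+\omega\,.
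\end{equation}
Adding Eqs.~(\ref{eq:caseI}) and (\ref{eq:caseII}) and using Eq.~(\ref{eq:SPS}), we arrive at
\begin{equation}
\frac{d\sigma^{\rm DPS}}{d\Phi_1d\Phi_2\,d\Delta\phi}=\frac1{2\pi}\,
\frac{d\sigma^{\rm SPS}_{c\bar c}}{d\Phi_1}\,\frac{d\sigma^{\rm SPS}_{b\bar b}}{d\Phi_2}
\left[\frac1{\sigma_{\rm eff}}+\Sigma_2\cos2\Delta\phi+\Sigma_4\cos4\Delta\phi\right],
\label{eq:pocket}
\end{equation}
where
\begin{align}
\frac{\bar n_1\bar n_2}{\sigma_{\rm eff}}
&=\cL_0+(\omega+c_1c_2\lambda)\frac{\cL_{\rm II}}A+C_0+R_0\,,\label{eq:S0}\\
\bar n_1\bar n_2\,\Sigma_2
&=\frac{a_1a_2}2\Big[\cL_2+(\omega+2\lambda)\frac{\cL_{\rm II}}A+C_2\Big]+R_2\,,\label{eq:S2}\\
\bar n_1\bar n_2\,\Sigma_4
&=d_1d_2\,\lambda\,\frac{\cL_{\rm II}}A+R_4\,.\label{eq:S4}
\end{align}
The remainders $R_m$ restore the dependence of the photon field on $r$. With them,
Eq.~(\ref{eq:pocket}) is equivalent to Eq.~(\ref{eq:master}).

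For $\omega=\lambda=0$ and independently placed nucleons one has $C_0=(\cL_{\rm II}-\cL_0)/A$.
Equation~(\ref{eq:S0}) then reduces to $[(A-1)\cL_0+\cL_{\rm II}]/A+R_0$, which is the weighted sum
of Ref.~\cite{HOP2}.\footnote{The gluon profile used in that work is part of $R_0$ here. Its overlap
functions are normalised to the flux outside the emitter, whereas we normalise to the SPS flux
$\bar n$. The luminosities do not depend on this convention.}

The term $c_1c_2\lambda$ has a simple origin. At threshold, Eq.~(\ref{eq:BW}) requires the gluon
polarisation to be perpendicular to that of the photon. Two parallel photons therefore select two
parallel gluons. In $pp$ collisions this term is multiplied by the unknown polarised dPDF of the
second proton \cite{EKMP}. Here its coefficient is known and can reach one.

\subsection{Bound on nucleon-nucleon correlations}

Suppose that the target has a non-degenerate ground state and lowest excitation energy $E_1$. We
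take a non-relativistic Hamiltonian whose interactions are local or linear in the momenta, with any
spin and isospin dependence. For a real function $\Psi$ of the relative positions, the
energy-weighted sum rule \cite{BLM} reads
\begin{equation}
\sum_j(E_j-E_0)\,|\langle j|\Psi|0\rangle|^2
=\tfrac12\av{[\Psi,[H,\Psi]]}=\frac1{2m_N}\sum_k\av{|\nabla_k\Psi|^2}\,.
\end{equation}
The left side is at least $E_1\,{\rm Var}\,\Psi$.

Take $\Psi=\sum_kf(s_k)$. Because $s_k$ is measured from the centre of mass,
$\nabla_k\Psi=\nabla f(s_k)-A^{-1}\sum_l\nabla f(s_l)$. A sum of squared deviations is smallest
about the arithmetic mean, so replacing that mean by $\av{\nabla f}$ can only increase it. Hence
\begin{equation}
{\rm Var}\,\Psi\le A\,\ell^2\left[\av{|\nabla f|^2}-|\av{\nabla f}|^2\right],\qquad
\ell^2=\frac1{2m_NE_1}\,.
\end{equation}
We apply this to the real and imaginary parts of $n_m$. The Cauchy--Schwarz inequality, used for the
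covariance and then for the $b$ integral, gives
\begin{equation}
|C_m|\le\frac{\ell^2}A\sqrt{V^{(1)}_mV^{(2)}_m}\,,\qquad
V_m=\int d^2b\,S\left[\av{|\nabla n_m|^2}-|\av{\nabla n_m}|^2\right].
\label{eq:Cbound}
\end{equation}
The bound needs only the one-nucleon density and one measured level. For a proton target
$C_m=0$.

\subsection{Bound on the nucleon-size correction}
\label{Sect:size}

Fix the nucleon or pair of nucleons, and fix $r_{1,2}$. The trace in Eq.~(\ref{eq:master}),
averaged over $\phi_{1,2}$, is the density of gluon pairs times
$\sum f_{m_1m_2}e^{i(m_1\theta_1+m_2\theta_2)}$ with $m_i=0,\pm2$. In the helicity basis
$\tau=2|+\rangle\langle-|$. Every normalised state therefore satisfies
\begin{equation}
|\av\tau|\le1\,,\qquad |\av{\tau\otimes\tau}|\le2\,,\qquad |\av{\tau\otimes\tau^\dagger}|\le2\,.
\label{eq:tau}
\end{equation}
Since $c_i\le1$, Eq.~(\ref{eq:What}) gives $f_{00}=1$ and $|f_{m_1m_2}|\le1/2$ for all other terms.

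Each $f_{m_1m_2}$ multiplies the kernel
\begin{equation}
\cK_{m_1m_2}(u_1,u_2)=\int d^2b\,S\,n^{(1)}_{m_1}(b-u_1)\,n^{(2)}_{m_2}(b-u_2)\,.
\end{equation}
By Eqs.~(\ref{eq:disp}) and (\ref{eq:graf}), this is a power series in $u_i$ and $u_i^*$ with
non-negative coefficients. For real $y$ we form the majorant
\begin{equation}
M(y)=\cK_{00}(y,y)+\frac12\sum_{(m_1,m_2)\ne(0,0)}\cK_{m_1m_2}(y,y)
=\int d^2b\,S\,n^{(1)}n^{(2)}\,(2+2\cos2\theta+\cos4\theta)\,,
\end{equation}
where the last integrand is evaluated at $w=b-y$.

Now substitute $u_i=s+r_i$, with the position $s$ of the relevant nucleon, and expand. Terms without
$r$ give Eqs.~(\ref{eq:caseI}) and (\ref{eq:caseII}). Terms of odd total degree in $r$ cancel,
because a rotation by $\pi$ reverses $r_{1,2}$ and leaves the polarisation matrix unchanged.

Let $\overline{r^{2j}}$ be an upper bound on the moment $\av{|r|^{2j}}$ of either gluon, in both the
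one-gluon and the two-gluon density of a nucleon. By H\"older's inequality, a monomial of degree $k$
in the nucleon positions and $2j$ in $r_{1,2}$ has mean modulus at most
$\av{|s|^k}\,\overline{r^{2j}}$. The coefficients of all such monomials, weighted with the bounds on
$f_{m_1m_2}$, add up to the coefficient of $s^kr^{2j}$ in $M(s+r)$. The total number of gluon pairs
is $A^2g_1g_2(1+\omega/A)$. We conclude that
\begin{equation}
|R_0|\le{\cal E}\,,\qquad |R_2|\le a_1a_2\,{\cal E}\,,\qquad |R_4|\le2d_1d_2\,{\cal E}\,,\qquad
{\cal E}=\Big(1+\frac\omega A\Big)\sum_{j\ge1}\frac{\overline{r^{2j}}}{(2j)!}
\Big\langle\frac{d^{2j}M}{dy^{2j}}\Big\rangle_{y=|s|}.
\label{eq:Rbound}
\end{equation}
For $R_2$ and $R_4$ we have repeated the argument with the coefficients of $e^{2i\Delta\phi}$ and
$e^{4i\Delta\phi}$ in $\hat W_1\otimes\hat W_2$, namely
\begin{equation}
\tfrac14a_1a_2\,(e^{-2i\theta_1}+\tau^\dagger)\otimes(e^{2i\theta_2}+\tau)\,,\qquad
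\tfrac14d_1d_2\,e^{-2i(\theta_1-\theta_2)}\,\tau^\dagger\otimes\tau\,.
\end{equation}
By Eq.~(\ref{eq:tau}) they are majorised by $a_1a_2M/2$ and $d_1d_2M$. The complex conjugate terms
supply a further factor of two.

\section{Analytic results}
\label{Sect:Results}

For a sharp edge, $S=\Theta(|b|-B)$, the $b$ integral in Eq.~(\ref{eq:lumi}) is Lommel's integral.
At any photon energies,
\begin{equation}
\cL_m=2\pi B\int d\nu^{(1)}_m\,d\nu^{(2)}_m\,F(\mu_1)F(\mu_2)\,
\frac{\mu_1K_{m+1}(\mu_1B)K_m(\mu_2B)-\mu_2K_m(\mu_1B)K_{m+1}(\mu_2B)}{\mu_1^2-\mu_2^2}\,.
\label{eq:lommel}
\end{equation}
For a uniform sphere of radius $R$, $F=3(t\cosh t-\sinh t)/t^3$ with $t=\mu R$.

In the soft limit $\kappa_iB\to0$ we have $n_0=1/|w|^2$ and $n_2=1/w^{*2}$. Then
$T_0=\av{(|b|^2-|s|^2)^{-1}}$ and $T_2=1/|b|^2$. Expanding in $1/b$ and writing
$h_k=\av{|s|^{2k}}$ and $J_k=\int d^2b\,S\,|b|^{-4-2k}$, we find
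\begin{equation}
\cL_0=\sum_{k\ge0}J_k\sum_{j=0}^kh_jh_{k-j}\,,\qquad \cL_2=J_0\,,\qquad
\cL_{\rm II}=\sum_{k\ge0}(k+1)^2J_kh_k\,.
\label{eq:soft}
\end{equation}
The polarised luminosity $\cL_2$ is thus independent of the target profile.

An emitter that stays intact is described by $S=\Theta(|b|-B)\exp(-b_D^2/|b|^2)$, with
$b_D=17.4$~fm one of the values used for lead in Ref.~\cite{GLM}. In terms of the lower incomplete
gamma function,
\begin{equation}
J_k=\frac{\pi\,\gamma(k+1,b_D^2/B^2)}{b_D^{2k+2}}\;\xrightarrow[b_D\to0]{}\;
\frac{\pi}{(k+1)B^{2k+2}}\,.
\end{equation}
For lead we use a uniform sphere with $B=2R=14.2$~fm. Then
$h_k/B^{2k}=3(k!)^2/[(2k+3)(2k+1)!]$, which equals $1,\frac1{10},\frac1{70},\frac1{420},\dots$
The first few terms of Eq.~(\ref{eq:soft}) give Table~\ref{Tab:lumi}. Requiring an intact emitter,
a condition not imposed in Ref.~\cite{HOP2}, halves the DPS rate.

\begin{table}[h]
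\begin{center}
\begin{tabular}{|l|c|c|c|}
\hline
 & $\quad\cL_0\quad$ & $\quad\cL_2\quad$ & $\quad\cL_{\rm II}\quad$\\ \hline
sharp edge & 1.115 & 1 & 1.255\\ \hline
intact emitter, $b_D^2/B^2=1.5$ & 0.562 & 0.518 & 0.615\\ \hline
\end{tabular}
\caption{Soft-photon luminosities for PbPb in units of $\pi/B^2$.}
\label{Tab:lumi}
\end{center}
\end{table}

From here on we take a sharp edge. The accuracy of the soft limit is controlled by
\begin{equation}
H(\kappa_1B)\,H(\kappa_2B)\le\frac{\cL_0}{\cL_0^{\rm soft}}\le1\,,\qquad
H(t)=t^2\left[K_1^2(t)-K_0^2(t)\right].
\label{eq:H}
\end{equation}
The upper bound holds because $e(t)=t^2K_1^2(t)$ decreases from one. For the lower bound, apply
Eq.~(\ref{eq:graf}) with $m=1$ and $\mu=\kappa$. The harmonic $q-p=l\ge0$ has modulus at least
$(\kappa|s|/2)^lK_{l+1}/l!\ge|s/b|^lK_1$, where we used $K_{l+1}(t)\ge2lK_l(t)/t$. Parseval's
identity then gives $T_0\ge e(\kappa|b|)\,T_0^{\rm soft}$. The functions $e(\kappa_i|b|)$ and
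$(|b|^2T_0^{\rm soft})^2$ are positive and decreasing. By Chebyshev's inequality, the mean of their
product with the weight $d^2b/|b|^4$ is at least the product of their means. The mean of $e$ is $H$,
since $(K_1^2-K_0^2)'=-2K_1^2/t$. This proves Eq.~(\ref{eq:H}). The same lower bound holds for
$\cL_2/\cL_2^{\rm soft}$, because $T_2\ge n$.

As an example, let all four quarks have zero rapidity and $|\vec p\,|=m_Q$, with $m_c=1.4$~GeV and
$m_b=4.75$~GeV. The left side of Eq.~(\ref{eq:H}) is then $0.78$ at $\sqrt{s_{NN}}=5.02$~TeV and
$0.99$ at $39.4$~TeV.

We now evaluate the remainders in the soft limit. Expanding Eq.~(\ref{eq:Cbound}) gives
\begin{align}
V_0&=4\sum_{k\ge1}J_{k+1}\Big[\binom{k+2}2^2h_k-\sum_{j=0}^k(j+1)(k-j+1)h_jh_{k-j}\Big]\,,
\nonumber\\
V_2&=8\sum_{k\ge1}J_{k+1}\binom{k+2}2^2h_k\,.
\end{align}
For lead these are $1.30\,\pi/B^4$ and $4.0\,\pi/B^4$. The first level of $^{208}$Pb lies at
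$E_1=2.61$~MeV, so $\ell^2=7.9$~fm$^2$ and
\begin{equation}
|C_0|<2.3\times10^{-4}\,\cL_0\,,\qquad |C_2|<8\times10^{-4}\,\cL_2\,.
\end{equation}
Independent nucleons would give $C_0=6.0\times10^{-4}\,\cL_0$, which violates the bound. The leading
part of that value, $h_1/(AB^2)$, comes from fluctuations of $\sum_ks_k$, and these vanish
identically. The geometric excess of the one-nucleon term in Ref.~\cite{HOP2} is therefore mostly
cancelled by centre-of-mass recoil.

For the nucleon size, the three terms of the majorant are elementary:
\begin{equation}
\cK_{00}(y,y)=\cK_{2,-2}(y,y)=\frac{\pi B^2}{(B^2-y^2)^2}\,,\qquad
\cK_{20}(y,y)=\frac{\pi y^2}{2(B^2-y^2)^2}\,,\qquad \cK_{22}=0\,.
\end{equation}
Hence $M=(\pi/B^2)\sum_k(3k+2)(y/B)^{2k}$, and
\begin{equation}
{\cal E}=\Big(1+\frac\omega A\Big)\frac\pi{B^2}\left[\frac{\overline{r^2}}{B^2}
\sum_{k\ge1}k(2k-1)(3k+2)\frac{h_{k-1}}{B^{2k-2}}
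+{\cal O}\Big(\frac{\overline{r^4}}{B^4}\Big)\right].
\end{equation}
The sum equals $5$ for a proton and $13.6$ for lead. We take $\overline{r^2}=0.3$~fm$^2$, about twice
the value for the profile of Ref.~\cite{HOP2}. The leading term of ${\cal E}$ is then $1.8\%$ of the
unpolarised rate for PbPb, and $2.3\%$ for a proton target with $B=8$~fm.

A weaker bound survives even without the nucleon picture. For soft photons,
\begin{equation}
\cK_{00}(u_1,u_2)=\sum_{k\ge0}J_k\Big|\sum_{j=0}^ku_1^ju_2^{k-j}\Big|^2\,,\qquad
J_0\le\cK_{00}(u_1,u_2)\le\tfrac12\sum_i\cK_{00}(u_i,u_i)\,.
\end{equation}
Thus, for unpolarised gluons with the one-body density of lead, any transverse correlation leaves
the luminosity per gluon pair between $\pi/B^2$ and $1.26\,\pi/B^2$. The upper limit is attained
when $u_1=u_2$.

The two kinds of target play different roles. For lead, $\omega$ and $\lambda$ enter the rate with a
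weight of at most $\cL_{\rm II}/(A\cL_0)=0.54\%$. Unless they are much larger than one, the
distribution is fixed by single-gluon input and geometry:
\begin{equation}
\frac{d\sigma^{\rm DPS}}{d\Delta\phi}\propto1+\frac{a_1a_2}2\,\frac{\cL_2}{\cL_0}\cos2\Delta\phi\,.
\end{equation}
In the example above $a_1=a_2=1/3$. The modulation is $5.0\%$ in the soft limit. At $5.02$~TeV it
lies between $3.9\%$ and $5.6\%$, by the bounds on $\cL_0$ and $\cL_2$.

For a proton target all three luminosities equal $\cL=\int d^2b\,S\,n^{(1)}n^{(2)}$. Up to the
remainders $R_m$, the square bracket of Eq.~(\ref{eq:pocket}) becomes
\begin{equation}
\frac{\cL}{\bar n_1\bar n_2\,g_1g_2}\left[D+c_1c_2\,\delta D
+\frac{a_1a_2}2(D+2\delta D)\cos2\Delta\phi+d_1d_2\,\delta D\cos4\Delta\phi\right].
\label{eq:proton}
\end{equation}
No transverse profile appears. At fixed $x_{1,2}$, the rate and the two harmonics over-determine $D$
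and $\delta D$.

Finally, consider the dependence on $A$ for a fixed emitter of radius $R_P$, at fixed $g$ and for
soft photons. Write $\cL_0=\pi f(\eta)/B^2$, with $B=R_P+R$, $\eta=R/B$ and $R\propto A^{1/3}$. The
leading term of the pocket formula gives
\begin{equation}
\frac{d\ln(\sigma^{\rm DPS}/A)}{d\ln A}=1-\frac{2\eta}3+\frac{\eta(1-\eta)f'(\eta)}{3f(\eta)}\,,
\end{equation}
which is $0.71$ for PbPb. The growth is slower than linear. It is close to the exponent $0.66$ that
follows from the entries $A=108$ and $208$ in the table of Ref.~\cite{HOP2}, which also include
nuclear shadowing and hard photons.

\section{Conclusions}
\label{Sect:Conclusions}

We have extended the UPC pocket formula of Ref.~\cite{HOP2} to polarised partons, correlated gluons
and correlated nucleons. Because the photon field is colourless and almost uniform across a nucleon,
the full two-gluon density reduces to the integrated distributions $D$ and $\delta D$. What is left
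over is bounded by Eqs.~(\ref{eq:Cbound}) and (\ref{eq:Rbound}). With a proton target the process
determines $D$ and $\delta D$ through Eq.~(\ref{eq:proton}). With a lead target it is nearly
insensitive to both, and it has a calculable $\cos2\Delta\phi$ modulation.

These are parton-level results at leading order. The bounds refer to a given one-nucleon density and
a given $S(b)$. They do not cover the uncertainties of these inputs, a dependence of the survival
probability on individual nucleon positions, or dynamical correlations between gluons of different
nucleons. Production of $c\bar cb\bar b$ by a single photon is a background that we have not
computed, and we make no claim about the integrated luminosity needed for a measurement.

\end{document}
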